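\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theo}[intro]{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\ps}[2]{\langle#1,#2\rangle}
\newcommand{\nm}[1]{\left|#1\right|}
\newcommand{\nnm}[1]{\|#1\|}
\newcommand{\rst}{\mathring{Ric}}
\newcommand{\Ln}{L^{\frac n2}}
\let\ve=\varepsilon
\let\vp=\varphi
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Y}{Y}

\begin{document}

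\title{Integral pinching results in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Bour and G.~Carron proved an integral version of the Gallot--Meyer theorem with the optimal constant $\frac1{n(n-1)}$. It covers no Betti number of degree $\frac{n-1}2$. We show that their statement is false in this degree, in every odd dimension $n\geq5$, and that it becomes true with the constant $\frac1{n^2}$, which is asymptotically optimal. This gives a rational homology sphere theorem with no assumption on the sign of the scalar curvature. The main step is a Sobolev inequality for the operator $4\Delta+R$ on manifolds with integral pinched Ricci curvature.
\end{abstract}
\maketitle

\section{Introduction}

One of the classical applications of the Bochner method is the theorem of S.~Gallot and D.~Meyer \cite{GM}: a closed manifold with positive curvature operator has the real cohomology of a sphere, provided it is orientable. If $R_g$ is the scalar curvature of $(M^n,g)$ and $-\rho_g$ is the lowest eigenvalue of its traceless curvature operator, the hypothesis reads
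\[
\rho_g<\frac1{n(n-1)}R_g .
\]
C.~B\"ohm and B.~Wilking \cite{BW} later showed that such a manifold is diffeomorphic to a spherical space form.

M.~Gursky \cite{Gu1,Gu2} discovered that in dimension four, pointwise hypotheses of this kind can be replaced by integral ones. The role of the scalar curvature is then played by the Yamabe invariant
\[
\Y(M,[g])=\inf_{\vp\neq0}\frac{\int_M\left(\frac{4(n-1)}{n-2}|d\vp|^2+R_g\vp^2\right)dv_g}{\nnm{\vp}_{L^q}^2},\qquad q=\frac{2n}{n-2}.
\]
In higher dimensions, V.~Bour and G.~Carron obtained the following result. Here and below, manifolds are connected.

\begin{thm}[{\cite[Theorem A and Section 6]{BC}}]\label{thm:BC}
Let $(M^n,g)$, $n\geq4$, be a closed Riemannian manifold such that
\begin{equation}\label{eq:BC}
\nnm{\rho_g}_{\Ln}<\frac1{n(n-1)}\Y(M,[g]).
\end{equation}
Then $b_k(M)=0$ for all $1\leq k\leq\frac n2$ with $k\neq\frac{n-1}2$.
\end{thm}

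They also described the equality case when $k\leq\frac{n-3}2$ or $k=\frac n2$. In even dimensions, Theorem~\ref{thm:BC} is an optimal homology sphere theorem. In odd dimensions it misses one degree, and in dimension five it only concerns $b_1$.

The later results that we know of leave this degree open for $n\geq5$. Dimension three was studied, with other pinching conditions, by V.~Bour and G.~Carron \cite{BC3}. G.~Wang and W.~Wei \cite{WW} recently proved sharp $L^2$ inequalities in dimensions three and four for manifolds with positive virtual first Betti number. The sphere theorems of E.~Hebey and M.~Vaugon \cite{HV} and of E.~Chen, G.~Wei and R.~Ye \cite{CWY} hold in all dimensions, but they are stated for Yamabe metrics, whereas \eqref{eq:BC} is not conformally invariant.

The aim of this article is to treat the missing degree. We first show that a slightly stronger pinching kills all the Betti numbers.

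\begin{theo}\label{thm:A}
Let $(M^n,g)$, $n\geq5$, be a closed Riemannian manifold with positive Yamabe invariant. If
\begin{equation}\label{eq:A}
\nnm{\rho_g}_{\Ln}\leq\frac1{n^2}\Y(M,[g]),
\end{equation}
then $\pi_1(M)$ is finite and the universal cover of $M$ is a rational homology sphere. In particular, $b_k(M)=0$ for all $1\leq k\leq n-1$.
\end{theo}

One would expect Theorem~\ref{thm:A} to hold under \eqref{eq:BC}, and even hope that \eqref{eq:BC} characterizes spherical space forms. Both statements are false. Let
\[
\kappa_n=\inf\frac{n(n-1)\nnm{\rho_g}_{\Ln}}{\Y(M,[g])},
\]
the infimum being taken over the closed manifolds $(M^n,g)$ with positive Yamabe invariant and with $b_k(M)\neq0$ for some $1\leq k\leq n-1$. According to \cite{BC}, $\kappa_n=1$ for every even $n\geq4$.

\begin{theo}\label{thm:B}
Let $n=2k+1\geq5$.
\begin{itemize}
\item[i)] On $\bS^k\times\bS^{k+1}$ there are metrics satisfying \eqref{eq:BC} which are arbitrarily $C^\infty$-close to the Einstein product metric.
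\item[ii)] There is a constant $c>0$, independent of $n$, such that
\[
1-\frac1n\leq\kappa_n\leq1-\frac{c}{n^{3/2}}.
\]
\end{itemize}
\end{theo}

Thus the constant in \eqref{eq:A} is optimal up to a factor $1+O(\frac1n)$.

\begin{rem}\label{rem:sign}
If one assumes that $R_g\geq0$, the argument of \cite{BC} applies in degree $\frac{n-1}2$ with a loss of a factor $1-\frac1{(n-1)^2}$ (see Section~\ref{sec:BW}). By Theorem~\ref{thm:B}~ii), this estimate is false in large dimensions without the sign assumption. The difficulty in Theorem~\ref{thm:A} is to control the negative part of $R_g$.
\end{rem}

This control is given by the next result, which concerns the operator $4\Delta_g+R_g$ of G.~Perelman \cite{Pe}. We write $\rst_g$ for the traceless Ricci tensor, with the norm $|\rst|^2=\rst_{ij}\rst{}^{ij}$.

\begin{theo}\label{thm:C}
Let $(M^n,g)$, $n\geq5$, be a closed Riemannian manifold with positive Yamabe invariant. If \eqref{eq:A} holds, or if
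\begin{equation}\label{eq:C}
\nnm{\rst_g}_{\Ln}\leq\frac14\Y(M,[g]),
\end{equation}
then every nonzero function $\vp\in H^1(M)$ satisfies
\[
\int_M\left(4|d\vp|^2+R_g\vp^2\right)dv_g>\frac1n\Y(M,[g])\,\nnm{\vp}_{L^q}^2 .
\]
\end{theo}

The closedness of $M$ is essential: on hyperbolic space, $\rho_g=0$ and the Yamabe invariant is positive, but $4\Delta_g+R_g$ has negative spectrum.

We do not determine the exact value of $\kappa_n$ for odd $n$, nor the exact order of $1-\kappa_n$. We also leave open whether \eqref{eq:A}, or \eqref{eq:BC} in even dimensions $n\geq6$, forces $M$ to be a spherical space form.

The paper is organized as follows. In Section~\ref{sec:BW}, we recall the Bochner inequality of \cite{BC} and state our results for the Bochner--Weitzenb\"ock curvature. In Section~\ref{sec:alg}, we compare the traceless Ricci tensor with $\rho_g$. We prove Theorem~\ref{thm:C} in Section~\ref{sec:yam} and deduce the vanishing results in Section~\ref{sec:van}. The last section contains the examples.

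\section{The Bochner--Weitzenb\"ock formula}\label{sec:BW}

Our Laplacian $\Delta=d^*d$ is nonnegative. On $k$-forms, the Hodge Laplacian is $\nabla^*\nabla+\mcR_k$, and the mean of the eigenvalues of $\mcR_k$ is $\frac{k(n-k)}{n(n-1)}R_g$. As in \cite{BC}, $-r_k$ denotes the lowest eigenvalue of the traceless part of $\mcR_k$. By \cite{GM},
\begin{equation}\label{eq:GM}
r_k\leq k(n-k)\rho_g .
\end{equation}
The following consequence of the refined Kato inequality is proved in \cite[Section 6.1]{BC}. No degree is excluded at that stage of the argument.

\begin{lem}\label{lem:bochner}
Let $\xi$ be a harmonic $k$-form on a closed manifold $(M^n,g)$, with $n\geq4$ and $1\leq k\leq\frac n2$. Then $v=|\xi|^{\frac{n-1-k}{n-k}}$ is in $H^1(M)$ and
\[
\int_M\left(\frac{n(n-1)}{k(n-1-k)}|dv|^2+R_gv^2\right)dv_g\leq\frac{n(n-1)}{k(n-k)}\int_Mr_kv^2dv_g .
\]
\end{lem}

For $s>0$, we define
\[
\mu_g(s)=\inf_{\vp\neq0}\frac{\int_M\left(s|d\vp|^2+R_g\vp^2\right)dv_g}{\nnm{\vp}_{L^q}^2}.
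\]
Up to normalization, this is the modified Yamabe invariant of \cite{BC}. It is a concave function of $s$, and $\mu_g(a_n)=\Y(M,[g])$ for $a_n=\frac{4(n-1)}{n-2}$.

The coefficient of $|dv|^2$ in Lemma~\ref{lem:bochner} is at least $a_n$, except when $k=\frac{n-1}2$. In that degree it takes its smallest value
\[
s_n=\frac{4n}{n-1}<a_n .
\]
When $R_g\geq0$, we have $\mu_g(s_n)\geq\frac{s_n}{a_n}\mu_g(a_n)$ and $\frac{s_n}{a_n}=1-\frac1{(n-1)^2}$, which explains Remark~\ref{rem:sign}. In general, we will use that
\begin{equation}\label{eq:concave}
s_n=\frac{n-2}{n-1}\,a_n+\frac4{n-1},\quad\text{hence}\quad\mu_g(s_n)\geq\frac{n-2}{n-1}\Y(M,[g])+\frac{\mu_g(4)}{n-1}.
\end{equation}
A similar interpolation appears in dimension three in \cite{BC3}, where the lowest eigenvalue of $4\Delta_g+R_g$ is part of the pinching hypothesis.

The integral Bochner--Weitzenb\"ock theorem \cite[Theorem 2.2]{BC} deals with the pinching
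\begin{equation}\label{eq:rk}
\nnm{r_k}_{\Ln}\leq\frac{k(n-k)}{n(n-1)}\Y(M,[g]).
\end{equation}
When $k\leq\frac{n-3}2$, it asserts that \eqref{eq:rk} forces every harmonic $k$-form to be parallel, and that $b_k=0$ if the inequality is strict. The next result shows that this range cannot be enlarged.

\begin{prop}\label{prop:range}
Let $k\geq2$.
\begin{itemize}
\item[i)] If $n=2k+1$, there is a metric on $\bS^k\times\bS^{k+1}$ for which the inequality \eqref{eq:rk} is strict.
\item[ii)] If $n=2k+2$, there is a metric on $\bS^k\times\bS^{k+2}$ for which equality holds in \eqref{eq:rk}, and which carries a harmonic $k$-form of non-constant length.
\end{itemize}
\end{prop}

In degree $\frac{n-1}2$, we obtain the following substitute.

\begin{thm}\label{thm:rk}
Let $(M^n,g)$, $n=2k+1\geq5$, be a closed Riemannian manifold with positive Yamabe invariant which satisfies \eqref{eq:C}. If
\[
\nnm{r_k}_{\Ln}\leq\frac{k(n-k)}{n^2}\Y(M,[g]),
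\]
then $b_k(M)=0$.
\end{thm}

\section{Comparison between the traceless Ricci tensor and $\rho_g$}\label{sec:alg}

We will say that a continuous function $U\geq0$ \emph{dominates} $\rst_g$ if, at every point,
\begin{equation}\label{eq:dom}
\rst_g\leq\frac{n-2}{2n}\,U\,g\qquad\text{and}\qquad|\rst_g|^2\leq\frac{n-2}{2n}\,U^2 .
\end{equation}

\begin{lem}\label{lem:dom}
The functions $n(n-1)\rho_g$ and $\frac{2\sqrt{n(n-1)}}{n-2}|\rst_g|$ both dominate $\rst_g$.
\end{lem}

\begin{proof}
Let $U=n(n-1)\rho_g$. The algebraic curvature operator $\Rm_g-\frac{R_g-U}{n(n-1)}\Id$ is nonnegative. Its scalar curvature is $U$ and its traceless Ricci tensor is $\rst_g$. Let $\lambda_i\geq0$ be the eigenvalues of its Ricci tensor, in an orthonormal eigenbasis $(e_i)$. Then $U-2\lambda_i$ is a sum of sectional curvatures of planes orthogonal to $e_i$, so that $\lambda_i\leq\frac U2$. Therefore
\[
\lambda_i-\frac Un\leq\frac{n-2}{2n}U\qquad\text{and}\qquad|\rst_g|^2=\sum_i\lambda_i^2-\frac{U^2}n\leq\frac{U^2}2-\frac{U^2}n .
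\]
For the second function, it suffices to recall that the eigenvalues of the traceless tensor $\rst_g$ are at most $\sqrt{\frac{n-1}n}\,|\rst_g|$.
\end{proof}

Since $n^3\leq4(n-1)(n-2)^2$ for $n\geq5$, we deduce:

\begin{cor}\label{cor:dom}
If $n\geq5$ and if \eqref{eq:A} or \eqref{eq:C} holds, then $\rst_g$ is dominated by a function $U$ such that $\nnm{U}_{\Ln}\leq\frac{n-1}n\Y(M,[g])$.
\end{cor}

\section{The modified Yamabe invariant}\label{sec:yam}

By Corollary~\ref{cor:dom}, Theorem~\ref{thm:C} follows from the next proposition.

\begin{prop}\label{prop:key}
Let $(M^n,g)$, $n\geq5$, be a closed manifold with $\Y=\Y(M,[g])>0$. Assume that $U$ dominates $\rst_g$ and that $\Lambda=\nnm{U}_{\Ln}\leq\frac{n-1}n\Y$. Then
\[
\mu_g(4)>\frac{\Y}n\qquad\text{and}\qquad\mu_g(s_n)>\frac{n-1}n\Y .
\]
\end{prop}

The second inequality is a consequence of the first one and of \eqref{eq:concave}. To prove the first one, we assume throughout this section that
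\[
m:=\mu_g(4)\leq\frac{\Y}n ,
\]
and we look for a contradiction. The number $m$ may be negative.

\subsection{The conformal metric of a minimizer}

T.~Aubin \cite{Au} proved that $\Y\leq\Y(\bS^n)$. He also proved that for a smooth function $f$, the infimum of $\int_M(|d\vp|^2+f\vp^2)dv_g$ under the constraint $\nnm{\vp}_{L^q}=1$ is attained by a smooth positive function whenever it is less than $\Y(\bS^n)/a_n$. This applies to $f=R_g/4$, because $4n>a_n$. We obtain a smooth function $\vp>0$ such that
\[
4\Delta_g\vp+R_g\vp=m\vp^{q-1},\qquad\int_M\vp^qdv_g=1 .
\]
We define $w$ and $\tilde g$ by $\tilde g=\vp^{\frac4{n-2}}g=e^{2w}g$. The metric $\tilde g$ has volume one.

\emph{Until the end of the section, derivatives, traces and integrals refer to $\tilde g$, unless they carry the index $g$.} We write $\ps{\cdot}{\cdot}$ and $\nnm{\cdot}$ for the scalar product and the norm of $L^2(\tilde g)$, and we set
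\[
\sigma=|dw|^2,\qquad D=\trace\nabla^2w,\qquad S=\int_M\sigma .
\]
Note that $\int_MD=0$. The conformal covariance of $a_n\Delta+R$ gives
\[
\vp^{1-q}\Delta_g\vp=-\vp\,\Delta(\vp^{-1})=-\frac{n-2}2D+\frac{(n-2)^2}4\sigma .
\]
Since $a_n-4=\frac4{n-2}$, the scalar curvature $\tilde R=\vp^{1-q}(a_n\Delta_g\vp+R_g\vp)$ of $\tilde g$ is
\begin{equation}\label{eq:Rtilde}
\tilde R=m-2D+(n-2)\sigma .
\end{equation}
By the definition of the Yamabe invariant, $\Y\leq\int_M\tilde R=m+(n-2)S$. Hence $(n-2)S\geq\frac{n-1}n\Y$, and in particular
\begin{equation}\label{eq:Slarge}
S>0,\qquad\Lambda\leq(n-2)S,\qquad m\leq S .
\end{equation}
We will show that the pinching does not allow $S$ to be so large.

\subsection{An integral identity}

We introduce the traceless symmetric tensors
\[
H=\nabla^2w-\frac Dn\tilde g,\qquad Q=dw\otimes dw-\frac\sigma n\tilde g,\qquad B=H+Q ,
\]
and we let $P=\rst_g$ and $T=\rst_{\tilde g}$. As $g=(e^w)^{-2}\tilde g$, the transformation law of the Ricci tensor gives
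\begin{equation}\label{eq:PT}
P=T+(n-2)B .
\end{equation}

\begin{lem}\label{lem:identity}
We have
\begin{align}
n\ps QB&=(n-1)\nnm\sigma^2-\frac{n+2}2\ps\sigma D,\label{eq:QB}\\
n\ps PB+mS&=n(n-3)\nnm B^2+\nnm D^2+\nnm\sigma^2+\frac{n^2-6n+4}2\ps\sigma D.\label{eq:PB}
\end{align}
\end{lem}

The proof combines the Bianchi identity with the Bochner formula. This idea goes back to M.~Obata \cite{Ob}, and it underlies the almost-Schur lemma of C.~De~Lellis and P.~Topping \cite{DT}. The three integrations by parts below are also those of \cite[Section 3]{WW}, where they are applied to a different auxiliary equation.

\begin{proof}
Integrating $\dive(\sigma\nabla w)=\sigma D+2\nabla^2w(\nabla w,\nabla w)$, we get
\[
n\ps HQ=-\frac{n+2}2\ps\sigma D .
\]
Together with $n\nnm Q^2=(n-1)\nnm\sigma^2$, this proves \eqref{eq:QB}. It also gives
\begin{equation}\label{eq:H}
n\nnm H^2=n\nnm B^2+(n+2)\ps\sigma D-(n-1)\nnm\sigma^2 .
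\end{equation}
The Bianchi identity $\dive T=\frac{n-2}{2n}d\tilde R$ and \eqref{eq:Rtilde} yield
\[
n\ps TH=\frac{n-2}2\ps{\tilde R}D=-(n-2)\nnm D^2+\frac{(n-2)^2}2\ps\sigma D .
\]
The Bochner formula $\int_MRic_{\tilde g}(\nabla w,\nabla w)=\frac{n-1}n\nnm D^2-\nnm H^2$ yields
\begin{align*}
n\ps TQ&=(n-1)\nnm D^2-n\nnm H^2-\ps{\tilde R}\sigma\\
&=(n-1)\nnm D^2-n\nnm H^2-mS+2\ps\sigma D-(n-2)\nnm\sigma^2 .
\end{align*}
We add these two equalities and use \eqref{eq:H}:
\[
n\ps TB+mS=-n\nnm B^2+\nnm D^2+\nnm\sigma^2+\frac{n^2-6n+4}2\ps\sigma D .
\]
In view of \eqref{eq:PT}, this is \eqref{eq:PB}.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:key}}

Let $\ell=\frac{(n-2)(n-3)}{n+2}$. Adding $\ell$ times \eqref{eq:QB} to \eqref{eq:PB}, we find
\begin{multline*}
n\ps{P+\ell Q}B-n(n-3)\nnm B^2+mS\\=\bigl(1+(n-1)\ell\bigr)\nnm\sigma^2+\nnm D^2-\frac{n+2}2\ps\sigma D .
\end{multline*}
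We set $\Sigma=\nnm{\sigma-S}^2$, so that $\nnm\sigma^2=S^2+\Sigma$. Since $D$ has mean zero, $\ps\sigma D=\ps{\sigma-S}D$. Completing the square in $B$ on the left and in $D$ on the right, we obtain
\begin{equation}\label{eq:squares}
\bigl(1+(n-1)\ell\bigr)\nnm\sigma^2-\frac{(n+2)^2}{16}\Sigma\leq\frac n{4(n-3)}\nnm{P+\ell Q}^2+mS .
\end{equation}

The inequalities \eqref{eq:dom} remain true for the tensor $P$ if we replace $g$ by $\tilde g$ and $U$ by $\tilde U=e^{-2w}U$. Moreover, $\tilde g$ has volume one and $\frac n2\geq2$, so that
\[
\nnm{\tilde U}\leq\nnm{\tilde U}_{\Ln(\tilde g)}=\nnm U_{\Ln(g)}=\Lambda .
\]
Consequently,
\[
\nnm P^2\leq\frac{n-2}{2n}\Lambda^2\qquad\text{and}\qquad\ps PQ=\int_MP(\nabla w,\nabla w)\leq\frac{n-2}{2n}\Lambda\nnm\sigma .
\]
Expanding the square in \eqref{eq:squares}, we arrive at
\[
A\,(S^2+\Sigma)-\frac{(n+2)^2}{16}\Sigma\leq\frac{n-2}{8(n-3)}\Lambda^2+\frac{(n-2)^2}{4(n+2)}\Lambda\nnm\sigma+mS,
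\]
where
\[
A=1+(n-1)\ell-\frac{(n-1)\ell^2}{4(n-3)}=1+\frac{(n-1)(n-2)(n-3)(3n+10)}{4(n+2)^2}.
\]
We now use \eqref{eq:Slarge} and the inequality $S\nnm\sigma\leq S^2+\frac12\Sigma$. We get $c_1\Sigma+c_2S^2\leq0$, with
\[
c_1=A-\frac{(n+2)^2}{16}-\frac{(n-2)^3}{8(n+2)},\qquad c_2=A-1-\frac{(n-2)^3}{8(n-3)}-\frac{(n-2)^3}{4(n+2)} .
\]
In terms of $j=n-5\geq0$, these constants are
\begin{align*}
c_1&=\frac{9j^4+148j^3+754j^2+1308j+405}{16(n+2)^2},\\
c_2&=\frac{(n-2)\left(3j^4+48j^3+224j^2+346j+107\right)}{8(n-3)(n+2)^2}.
\end{align*}
Both are positive, which contradicts $S>0$.\qed

\section{The vanishing results}\label{sec:van}

\subsection{Proof of Theorem~\ref{thm:rk}}
If $b_k(M)\neq0$, then Lemma~\ref{lem:bochner} and the H\"older inequality give
\[
\mu_g(s_n)\leq\frac{n(n-1)}{k(n-k)}\nnm{r_k}_{\Ln}\leq\frac{n-1}n\Y(M,[g]).
\]
This is impossible by Corollary~\ref{cor:dom} and Proposition~\ref{prop:key}.\qed

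\subsection{Proof of Theorem~\ref{thm:A}}
Let $U=n(n-1)\rho_g$. By Lemma~\ref{lem:dom} and Proposition~\ref{prop:key}, we have $\mu_g(s_n)>\nnm U_{\Ln}$. The H\"older inequality then shows that the lowest eigenvalue of
\[
\mathcal L=s_n\Delta_g+R_g-U
\]
is positive.

Let $Ric_-$ be the lowest eigenvalue of the Ricci tensor. Since $Ric_-\geq\frac1n(R_g-U)$, the operator $\frac4{n-1}\Delta_g+Ric_-$ is also positive. G.~Antonelli and K.~Xu \cite[Theorem 1 and Remark 1]{AX} proved that a closed manifold of dimension $n\geq3$ has finite fundamental group if the lowest eigenvalue of $\gamma\Delta_g+Ric_-$ is positive for some $0\leq\gamma\leq\frac{n-1}{n-2}$. As $\frac4{n-1}\leq\frac{n-1}{n-2}$, the universal cover $\widehat M$ of $M$ is closed.

The first eigenfunction of $\mathcal L$ lifts to a positive eigenfunction on $\widehat M$, so $\mathcal L$ is still positive there. Let $\xi$ be a harmonic $k$-form on $\widehat M$, with $1\leq k\leq\frac n2$. We have $k(n-1-k)\leq\frac{(n-1)^2}4$, hence Lemma~\ref{lem:bochner} and \eqref{eq:GM} give
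\[
\int_{\widehat M}\left(s_n|dv|^2+(R_g-U)v^2\right)dv_g\leq0 .
\]
Therefore $\xi=0$. By Poincar\'e duality, $\widehat M$ is a rational homology sphere. Finally, $b_k(M)\leq b_k(\widehat M)$ for all $k$.\qed

\section{Examples}\label{sec:ex}

All our examples have the form $g=\psi^{-2}g_0$, where $g_0$ is a product metric. At a given point, let $(e_i)$ be a $g_0$-orthonormal basis in which $\psi^{-1}\nabla^2_{g_0}\psi$ is diagonal, with eigenvalues $h_i$. Let $\mathcal H$ be the operator on $\Lambda^2$ given by $\mathcal H(e_i\wedge e_j)=(h_i+h_j)\,e_i\wedge e_j$. The curvature operator of $g$ is
\begin{equation}\label{eq:conf}
\Rm_g=\psi^2\left(\Rm_{g_0}+\mathcal H-|d\log\psi|_{g_0}^2\Id\right).
\end{equation}
The last term does not affect the traceless part, and the mean of the eigenvalues of $\mathcal H$ is $\frac2n\sum_ih_i$.

\subsection{The degree $\frac{n-1}2$}

Let $n=2k+1\geq5$. We let $N=\bS^k$ be the unit sphere and $X=\bS^{k+1}$ be the round sphere of curvature $K=\frac{k-1}k$. The product metric $g_0$ on $M=N\times X$ is Einstein, with $\frac{R_{g_0}}{n(n-1)}=\frac K2$. By the theorem of M.~Obata \cite{Ob}, it is a Yamabe minimizer:
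\[
\Y(M,[g_0])=n(n-1)\,\frac K2\,\vol(M,g_0)^{\frac2n}.
\]

We fix, independently of $n$, a smooth convex function $h\colon\R\to\R$ such that $h(t)=1+t$ for $t\geq-\frac18$ and $h$ is constant on $(-\infty,-\frac14]$. Then $0\leq h'\leq1$ and $h\geq\frac34$. Let $x$ be a coordinate function of $\R^{k+1}$ restricted to $N$. For $\ve>0$, we set
\[
t=\ve x,\qquad\psi=h(t),\qquad g_\ve=\psi^{-2}g_0,
\]
and
\[
p=\frac{t\,h'(t)}{h(t)},\qquad z=\ve^2(1-x^2)\frac{h''(t)}{h(t)},\qquad\tau=\frac1K\in(1,2].
\]
We have $-\frac13\leq p<1$ and $z\geq0$.

\begin{lem}\label{lem:I}
Let $I(\ve)$ be the mean value over $N$ of $\left(1+\frac{2\tau}n(p+2z)\right)^{\frac n2}$. Then
\[
n(n-1)\nnm{\rho_{g_\ve}}_{\Ln}=I(\ve)^{\frac2n}\,\Y(M,[g_\ve]).
\]
\end{lem}

\begin{proof}
On $N$ we have $\nabla^2x=-x\,g_N$ and $|dx|^2=1-x^2$. Hence the eigenvalues of $\psi^{-1}\nabla^2\psi$ along $N$ are $z-p$, once, and $-p$, with multiplicity $k-1\geq1$. Along $X$ they vanish. The operator $\Rm_{g_0}+\mathcal H$ is diagonal in the basis $(e_i\wedge e_j)$, and its eigenvalues are
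\begin{itemize}
\item at least $1-2p$ on $\Lambda^2TN$,
\item $-p$ and $z-p$ on $TN\wedge TX$,
\item $K$ on $\Lambda^2TX$.
\end{itemize}
Since $-K\leq p\leq1$, the lowest one is $-p$. Their mean is $\frac K2+\frac2n(z-kp)$. Using $n-2k=1$, we deduce from \eqref{eq:conf} that
\[
\psi^{-2}\rho_{g_\ve}=\frac K2+\frac{p+2z}n=\frac K2\left(1+\frac{2\tau}n(p+2z)\right).
\]
The lemma follows, because $dv_{g_\ve}=\psi^{-n}dv_{g_0}$ and $[g_\ve]=[g_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}~i) and of Proposition~\ref{prop:range}~i)]
If $\ve<\frac18$, then $z=0$ and $p=\frac t{1+t}$, so that
\[
\left(1+\frac{2\tau}np\right)^{\frac n2}=1+\tau t-\tau\left(1-\frac{n-2}{2n}\tau\right)t^2+O(|t|^3).
\]
The mean values of $x$ and $x^2$ are $0$ and $\frac1{k+1}$. Hence
\[
I(\ve)=1-\tau\left(1-\frac{n-2}{2n}\tau\right)\frac{\ve^2}{k+1}+O(\ve^3).
\]
As $\tau\leq2$, we have $I(\ve)<1$ for all small $\ve>0$. The metrics $g_\ve$ then satisfy \eqref{eq:BC}, and they converge smoothly to $g_0$ when $\ve\to0$. By \eqref{eq:GM}, they also satisfy the strict inequality in \eqref{eq:rk}.
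\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}~ii)]
The lower bound follows from Theorem~\ref{thm:A}. We already know that $\kappa_n<1$ for each odd $n\geq5$, so it is enough to prove the upper bound for large $k$. We may then assume that $\tau\leq\frac32$, which gives $\tau(1-\frac\tau2)\geq\frac38$.

The number $I(\ve)$ is at most the mean value of $e^{\tau(p+2z)}$. There is a constant $C>0$, depending only on $h$, with the following properties:
\begin{itemize}
\item the function $F(t)=1+\tau t-\frac38t^2+C|t|^3$ is positive on $\R$;
\item where $t\geq-\frac18$, we have $e^{\tau(p+2z)}=e^{\tau t/(1+t)}\leq F(t)$, by Taylor's formula;
\item where $t<-\frac18$, we have $p\leq0$ and $e^{\tau(p+2z)}\leq e^{C\ve^2}$.
\end{itemize}
The mean value of $|x|^3$ is at most $3k^{-3/2}$. Moreover, for $\delta>0$, the cap $\{x<-\delta\}$ has normalized measure at most $e^{-k\delta^2/2}$ (see \cite[Lemma 2.2]{Ba}). Therefore
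\[
I(\ve)\leq1-\frac38\,\frac{\ve^2}{k+1}+3C\frac{\ve^3}{k^{3/2}}+\exp\left(C\ve^2-\frac k{128\,\ve^2}\right).
\]
We choose $\ve^4=\frac k{256\,C}$. The last term is then $e^{-C\ve^2}$, and the previous one is $O(k^{-3/4})$. Hence $I(\ve)\leq1-c'k^{-1/2}$ for some $c'>0$ and all large $k$. By Lemma~\ref{lem:I},
\[
\kappa_n\leq I(\ve)^{\frac2n}\leq1-\frac{2c'}{n\sqrt k}.\qedhere
\]
\end{proof}

\subsection{The degree $\frac{n-2}2$}

We will use a theorem of C.~B\"ohm, M.~Wang and W.~Ziller \cite{BWZ}: if a closed Einstein manifold is not a round sphere, then every metric of constant scalar curvature which is sufficiently $C^{2,\alpha}$-close to its metric is a Yamabe minimizer.

\begin{proof}[Proof of Proposition~\ref{prop:range}~ii)]
Let $n=2k+2\geq6$ and let $X=\bS^{k+2}$ be the round sphere with Ricci curvature $k-1$. Its product with the unit sphere $N=\bS^k$ is Einstein, with scalar curvature $\bar R=n(k-1)$. Let $g_N$ be a metric on $N$ which is $C^\infty$-close to the unit round metric and has non-constant scalar curvature, and let $g_0=g_N+g_X$. We look for a function $\psi$ on $N$ such that
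\begin{equation}\label{eq:yamN}
a_n\Delta_{g_0}\psi+R_{g_0}\psi=\bar R\,\psi^{q-1}.
\end{equation}
For the round metric, the linearization at $\psi=1$ is $a_n\bigl(\Delta_N-\frac{\bar R}{n-1}\bigr)$. It is invertible, since $0<\frac{\bar R}{n-1}<k$. The implicit function theorem gives a smooth solution $\psi$ close to $1$, which is not constant because $R_{g_0}$ is not. By \cite{BWZ}, $\psi^{\frac4{n-2}}g_0$ is a Yamabe minimizer, so that
\[
\Y(M,[g_0])=\bar R\left(\int_M\psi^qdv_{g_0}\right)^{\frac2n}.
\]

Let $g=\psi^{-2}g_0$. At each point, the line $\Lambda^kT^*N$ is the fixed space in $\Lambda^kT^*M$ of the isotropy group $SO(k+2)$ of $X$. It is thus an eigenline of $\mcR_k$, and the eigenvalue is the sum of the sectional curvatures of the $k(n-k)$ mixed coordinate planes. For the Einstein product, this eigenvalue is $0$ and all the others are positive. Hence it is still the lowest one for $g$. By \eqref{eq:conf},
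\[
\psi^{-2}r_k=\frac{k(n-k)}{n(n-1)}R_{g_0}+\frac{(n-k)(n-2k)}n\,\frac{\Delta_{g_0}\psi}\psi .
\]
Since $n=2k+2$, we have $\frac{(n-1)(n-2k)}k=a_n$, and \eqref{eq:yamN} gives
\[
\psi^{-2}r_k=\frac{k(n-k)}{n(n-1)}\,\bar R\,\psi^{q-2}.
\]
Taking the power $\frac n2$ and integrating, we obtain equality in \eqref{eq:rk}.

Finally, the $k$-form $\xi=\psi^2dv_{g_N}$ is closed, and so is $*_g\xi=\pm dv_{g_X}$. Thus $\xi$ is harmonic for $g$, and its length $\psi^{k+2}$ is not constant.
\end{proof}

\end{document}
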